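\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\cd}{CD}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\begin{document}

\title[Fundamental groups for $N\le 1$]{Uniform bounds on the fundamental group for $1$-Bakry-\'Emery manifolds and closed stationary spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We consider closed $n$-manifolds whose $N$-Bakry-\'Emery tensor is nonnegative for some $N\le 1$. The weakest case, $N=1$, is the null energy condition for an associated static spacetime. The fundamental group of such a manifold is known to be virtually abelian, but the dimension-dependent bounds available for nonnegative Ricci curvature have had no counterpart. We show that every subgroup of the fundamental group is generated by fewer than $10n\log_2 n$ elements, and that there is a solvable normal subgroup whose index is bounded in terms of $n$. Nothing is assumed about the weight. The same bounds hold for spatially closed stationary spacetimes obeying the null energy condition. In particular, the converse of the weighted Myers theorem fails in every dimension $n\ge 4$. The curvature hypothesis is sharp: free groups of any rank occur if $1<N<n$, and also if the $N=1$ curvature is only almost nonnegative.
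\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $(M,g)$ be a Riemannian manifold of dimension $n\ge 2$ and let $f$ be a smooth function on $M$. For $N\neq n$, the $N$-Bakry-\'Emery tensor is
\begin{equation}\label{eq1.1}
\ric_f^N:=\ric+\hess f-\frac{df\otimes df}{N-n}\ ,
\end{equation}
where the last term is omitted when $N=\infty$. All manifolds in this paper are connected.

\begin{definition}\label{def1.1}
The triple $(M,g,f)$ satisfies the \emph{$\cd(0,N)$ condition} if $\ric_f^N\ge 0$.
\end{definition}

For each $N\in(-\infty,1]\cup(n,\infty]$ we have $\ric_f^N\le\ric_f^1$, so $\cd(0,1)$ is the weakest condition in this range. Wylie \cite{Wylie} proved that the fundamental group of a closed $\cd(0,1)$ manifold is that of some closed manifold of nonnegative sectional curvature, and that it is finite if $\ric_f^1>0$ somewhere. Neither statement excludes any finite group. One is led to ask whether finiteness of $\pi_1(M)$ is the only obstruction to positive weighted Ricci curvature. More generally, does the dimension alone control $\pi_1(M)$?

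When $f$ is constant it does. Kapovitch and Wilking \cite{KW} bounded the number of generators, and the index of a nilpotent subgroup, in terms of $n$. Their results were extended to the Bakry-\'Emery tensor by Jaramillo \cite{Jaramillo}, with constants depending on bounds for $f$, and to $\mathrm{RCD}$ spaces of finite dimension $N$ in \cite{SZ,DSZZ}, with constants depending on $N$. None of these results covers $N\le 1$. Nor can one simply pass to an unweighted metric. Reiser and Tripaldi \cite{RT} developed surgery for positive Bakry-\'Emery curvature, and Li \cite{Li} found homotopy spheres which carry it but admit no metric with $\ric\ge 0$.

Our first theorem gives bounds that involve neither $f$ nor $N$.

\begin{theorem}\label{thm1.2}
Let $(M,g,f)$ be a closed $n$-manifold satisfying $\cd(0,1)$, or $\cd(0,N)$ for any other $N\in(-\infty,1]\cup(n,\infty]$. Then
\begin{enumerate}
\item[(i)] every subgroup of $\pi_1(M)$ is generated by fewer than $10n\log_2 n$ elements,
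\item[(ii)] $\pi_1(M)$ has a solvable normal subgroup of index at most $C(n)$, and
\item[(iii)] $b_1(M;{\mathbb F}_p)<8n\log_2 n$ for every prime $p$, while $b_1(M;{\mathbb F}_p)\le n$ for every prime $p\ge 2(16n\log_2 n)^n$.
\end{enumerate}
\end{theorem}

The constant $C(n)$ is effective, and the torus attains the last bound in (iii). Note that the subgroup in (ii) is solvable, whereas that of \cite{KW} is nilpotent. We do not obtain nilpotency.

The theorem is the non-rotating case of a statement about spacetimes. By the \emph{null energy condition} we mean that $\ric(k,k)\ge 0$ for all null vectors $k$.

\begin{theorem}\label{thm1.3}
Let $({\bar M},{\bar g})$ be an $(n+1)$-dimensional spacetime, $n\ge 2$, with a complete timelike Killing field and a smooth compact spacelike Cauchy surface $M$. If the null energy condition holds, then $M$ satisfies conclusions (i)--(iii) of Theorem \ref{thm1.2}.
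\end{theorem}

No field equation is assumed. Every finite group is the fundamental group of a closed $n$-manifold when $n\ge 4$, so the first question above has a negative answer.

\begin{corollary}\label{cor1.4}
For each $n\ge 4$ there are closed $n$-manifolds with finite fundamental group which admit no $\cd(0,1)$ structure, and which are not Cauchy surfaces of any spacetime as in Theorem \ref{thm1.3} obeying the null energy condition. One may take any manifold whose fundamental group is $({\mathbb Z}/2)^k$ with $k\ge 8n\log_2 n$, or a sufficiently large alternating group.
\end{corollary}

There are no such examples for $n\le 3$, where a closed manifold with finite fundamental group is a spherical space form.

The results of \cite{KW} are local, and they survive a small negative lower curvature bound. At $N=1$ the situation is different. Compactness cannot be dropped, since ${\mathbb R}\times L$ carries a weighted metric with $\ric_f^1>0$ for any closed $L$ \cite{WY}. The sign of the curvature cannot be relaxed either.

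\begin{theorem}\label{thm1.5}
Let $n\ge 3$, and let $M$ be the connected sum of any number of copies of $S^1\times S^{n-1}$.
\begin{enumerate}
\item[(a)] For each $\varepsilon>0$ there is a pair $(g,f)$ on $M$ with $\diam(M,g)^2\,\ric_f^1\ge-\varepsilon g$.
\item[(b)] For each $N\in(1,n)$ there is a pair $(g,f)$ on $M$ satisfying $\cd(0,N)$.
\end{enumerate}
\end{theorem}

By (a), almost nonnegative $1$-Bakry-\'Emery curvature neither bounds the first Betti number nor forces $\pi_1(M)$ to be virtually solvable. The construction adapts the tunnels of Antonelli and Xu \cite{AX}, whose theorem already implies (b) after a conformal change.

Our proofs use the parameter $ds=e^{-2f/(n-1)}d\ell$ along geodesics, where $\ell$ is arclength. In this parameter the weight disappears from the Raychaudhuri inequality, as was found by Wylie \cite{Wylie} and, for timelike geodesics, by Woolgar and Wylie \cite{WW}. The matching measure and volume comparison are due to Wylie and Yeroshkin \cite{WY}. However, $s$ does not obey the triangle inequality, so the usual ball packing arguments give constants that depend on $f$.

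We avoid balls altogether. In a finite cover, we join two random points by a minimizing geodesic and cut it into pieces of equal $s$-length. Typically, many deck transformations shorten each piece. But no product of these shortcuts can be the identity, since the whole geodesic is minimizing. This is impossible in a large elementary abelian group or a large simple group. A similar cutting and shortening of geodesics appears in Ivanov's bound for the diameter of a finite cover \cite{Ivanov}.

\section{Focusing and contraction}

\subsection{The Fermat metric}

\noindent In the setting of Theorem \ref{thm1.3}, each Killing orbit meets $M$ exactly once. The flow therefore identifies ${\bar M}$ with ${\mathbb R}\times M$, and we can write
\begin{equation}\label{eq2.1}
{\bar g}=V^2\left(-(dt-\omega)^2+g\right)\ ,\qquad V=e^{-\frac{f}{n-1}}\ .
\end{equation}
Here $g$, $f$ and $\omega$ are a Riemannian metric, a function and a $1$-form on $M$. Because $M$ is spacelike, $|\omega|_g<1$.

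If $\omega=0$ and $\nu$ is a $g$-unit vector, the conformal transformation law for the Ricci tensor gives
\begin{equation}\label{eq2.2}
\ric_{\bar g}(\partial_t+\nu,\partial_t+\nu)=\ric_g(\nu,\nu)+\hess f(\nu,\nu)+\frac{df(\nu)^2}{n-1}=\ric_f^1(\nu,\nu)\ .
\end{equation}
Thus $\cd(0,1)$ is the null energy condition for the static metric (\ref{eq2.1}); compare \cite{BF}. It is therefore enough to prove Theorem \ref{thm1.3}. In this section and the next we assume its hypotheses, and we let ${\hat M}$ denote a covering space of $M$, with $g$, $f$ and $\omega$ pulled back.

The \emph{Fermat metric} (see \cite{CJS}) is the Finsler metric
\[
F(w):=|w|_g+\omega(w)\ .
\]
It is uniformly equivalent to $g$, and hence forward and backward complete. Its distance function $d$ obeys the triangle inequality but need not be symmetric. From now on, geodesics in ${\hat M}$ are those of $F$. We also define
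\begin{equation}\label{eq2.3}
d\mu:=V^{n+1}d\mathrm{vol}_g\ ,\qquad ds:=V^2\,d\ell\ ,
\end{equation}
where $\ell$ is $g$-arclength. The volume element of ${\bar g}$ is then $dt\,d\mu$.

We need a few standard facts about the cut locus \cite[Chapter 8]{BCS}. Let ${\mathcal G}$ be the set of pairs $(x,y)$ of distinct points which are joined by exactly one minimizing geodesic from $x$ to $y$ and are not conjugate along it. The set ${\mathcal G}$ is open. Each slice $U_x:=\{y:(x,y)\in{\mathcal G}\}$ has full measure, and $d(x,\cdot)$ is smooth on it. If $(x,y)\in{\mathcal G}$, then the endpoints of any nontrivial subsegment of its geodesic also form a pair in ${\mathcal G}$.

For $(x,y)\in{\mathcal G}$, let $\gamma_{xy}:[0,1]\to{\hat M}$ be the minimizing geodesic, \emph{parametrized proportionally to $s$}.

\subsection{The Raychaudhuri equation}

\noindent Fix $x$ and put $r:=d(x,\cdot)$. For $y\in U_x$, let $\nu$ be the $g$-unit tangent to $\gamma_{xy}$ at $y$, and let $s(y)$ be the $s$-length of $\gamma_{xy}$. The triangle inequality gives $dr\le F$, with equality on $\nu$. Hence
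\begin{equation}\label{eq2.4}
dr-\omega=g(\nu,\cdot)\ .
\end{equation}
The vector field $X:=V^{-2}\nu$ is tangent to the geodesics from $x$ and satisfies $X(s)=1$.

\begin{lemma}\label{lem2.1}
On $U_x$ we have $\dv_\mu X\le (n-1)/s$.
\end{lemma}

\begin{proof}
On ${\mathbb R}\times U_x$, put $k:=-{\bar\nabla}(t-r)$. By (\ref{eq2.1}) and (\ref{eq2.4}),
\[
k=V^{-2}\left(F(\nu)\,\partial_t+\nu\right)\ .
\]
This is a null gradient field, so ${\bar\nabla}_kk=0$. It is independent of $t$ and projects to $X$, so $\theta:=\dv_{\bar g}k=\dv_\mu X$.

The self-adjoint operator $B:={\bar\nabla}k$ annihilates $k$ and takes values in $k^\perp$. Therefore $\tr B$ and $\tr B^2$ can be computed on the $(n-1)$-dimensional Euclidean space $k^\perp/{\mathbb R}k$. The Raychaudhuri equation and the null energy condition give
\begin{equation}\label{eq2.5}
\frac{d\theta}{ds}=-\tr B^2-\ric_{\bar g}(k,k)\le-\frac{\theta^2}{n-1}\ .
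\end{equation}
If $\theta(s_0)>0$, then $\theta>0$ and $(1/\theta)'\ge 1/(n-1)$ on $(0,s_0]$. Integrating, we get $1/\theta(s_0)\ge s_0/(n-1)$.
\end{proof}

\begin{lemma}\label{lem2.2}
For $0<\tau\le 1$ and every Borel set $E\subset{\hat M}$,
\[
\mu\{y\in U_x:\gamma_{xy}(\tau)\in E\}\le\tau^{-n}\mu(E)\ .
\]
\end{lemma}

\begin{proof}
The map $y\mapsto\gamma_{xy}(\tau)$ is the flow of $-sX$ for time $\log(1/\tau)$. It is thus a diffeomorphism of $U_x$ onto an open subset of $U_x$. By Lemma \ref{lem2.1}, $\dv_\mu(sX)=1+s\dv_\mu X\le n$. So the Jacobian of this map with respect to $\mu$ is at least $\tau^n$.
\end{proof}

This has the form of the measure contraction property \cite{Ohta}, although the contraction is not metric. When $\omega=0$ it is a version of the volume comparison of \cite{WY}.

\subsection{Two consequences}

\noindent Contracting from both ends gives an analogue of the segment inequality of Cheeger and Colding \cite{CC}.

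\begin{lemma}\label{lem2.3}
Suppose that ${\hat M}$ is compact, and let ${\mathbb P}$ be the probability measure proportional to $\mu\otimes\mu$. For $0\le a<b\le 1$, define $\Phi_{a,b}:{\mathcal G}\to{\mathcal G}$ by $\Phi_{a,b}(x,y):=(\gamma_{xy}(a),\gamma_{xy}(b))$. Then for every Borel set $E\subset{\hat M}\times{\hat M}$,
\begin{equation}\label{eq2.6}
{\mathbb P}\left(\Phi_{a,b}^{-1}(E)\right)\le(b-a)^{-n}\,{\mathbb P}(E)\ .
\end{equation}
\end{lemma}

\begin{proof}
For $a=0$, apply Lemma \ref{lem2.2} for each $x$ and integrate.

For $b=1$, replace $\omega$ by $-\omega$. This reverses geodesics and leaves $\mu$ and $ds$ unchanged. It preserves the null energy condition, because the two metrics (\ref{eq2.1}) are isometric under $t\mapsto-t$. So the previous case applies with the roles of $x$ and $y$ exchanged.

In general $\Phi_{a,b}=\Phi_{a/b,1}\circ\Phi_{0,b}$, and $b^{-n}(1-a/b)^{-n}=(b-a)^{-n}$.
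\end{proof}

The second consequence reduces our problem to one about finite groups.

\begin{lemma}\label{lem2.4}
The group $\pi_1(M)$ has a nilpotent normal subgroup $\Gamma_0$ of finite index, every subgroup of which is generated by at most $n$ elements.
\end{lemma}

\begin{proof}
Take ${\hat M}$ to be the universal cover. Since $M$ is compact, there is a constant $c$ such that $c^{-1}r\le s\le cr$ on $U_x$. For $R\ge 1$, the contraction with $\tau=1/R$ maps $U_x\cap\{r\le R\}$ into $\{r\le c^2\}$. By Lemma \ref{lem2.2},
\[
\mu\{r\le R\}\le R^n\mu\{r\le c^2\}\ .
\]
Milnor's argument \cite{Milnor} now shows that $\pi_1(M)$ has polynomial growth of degree at most $n$. By Gromov's theorem \cite{Gromov} it is virtually nilpotent, so it has a torsion-free nilpotent normal subgroup $\Gamma_0$ of finite index. The Hirsch length of $\Gamma_0$ is at most its growth degree \cite{Bass}. Hence $\Gamma_0$ has a subnormal series with at most $n$ factors, all cyclic, and so does each of its subgroups.
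\end{proof}

The index of $\Gamma_0$ is not controlled by this argument, as $c$ depends on $f$ and $\omega$.

\section{Finite covers}

\begin{definition}\label{def3.1}
A \emph{covering group} is a quotient $K=\Gamma_1/\Gamma_2$, where $\Gamma_1$ and $\Gamma_2$ are subgroups of finite index in $\pi_1(M)$ and $\Gamma_2$ is normal in $\Gamma_1$.
\end{definition}

Subgroups and quotients of covering groups are again covering groups. The group $K$ acts freely on the compact cover ${\hat M}$ corresponding to $\Gamma_2$, and it preserves $d$ and $\mu$.

\subsection{Shortcuts}

\noindent For $x,y\in{\hat M}$, define the set of \emph{shortcuts}
\begin{equation}\label{eq3.1}
A(x,y):=\{a\in K: d(x,ay)<d(x,y)\}\ .
\end{equation}

\begin{lemma}\label{lem3.2}
Under ${\mathbb P}$, the cardinality $|A(x,y)|$ is uniformly distributed on $\{0,1,\dots,|K|-1\}$.
\end{lemma}

\begin{proof}
We first show that for $p\neq q$ the set $Z:=\{y:d(p,y)=d(q,y)\}$ has measure zero. Suppose that the two distance functions had the same differential at some $y\in Z\cap U_p\cap U_q$. By (\ref{eq2.4}), the minimizing geodesics from $p$ and from $q$ would reach $y$ with the same direction. They have the same length, so $p=q$. Thus $Z\cap U_p\cap U_q$ is a smooth hypersurface, and the claim follows.

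Since $d(x,ay)=d(a^{-1}x,y)$ and the action is free, the numbers $d(x,ay)$, $a\in K$, are distinct for almost every $(x,y)$. For such a pair, $|A(x,by)|$ counts those among them that are smaller than $d(x,by)$. It therefore takes each of the values $0,\dots,|K|-1$ exactly once as $b$ runs through $K$. Finally, ${\mathbb P}$ is invariant under each map $(x,y)\mapsto(x,by)$.
\end{proof}

The next lemma contains all the geometric information that we will use about $K$.

\begin{lemma}\label{lem3.3}
Let $K$ be a covering group, and let $m$ and $j$ be positive integers. There are subsets $A_1,\dots,A_m$ of $K$ such that
\begin{enumerate}
\item[(i)] $a_{i_1}\cdots a_{i_l}\neq 1$ whenever $l\ge 1$, $i_1<\dots<i_l$ and $a_{i_h}\in A_{i_h}$ for each $h$, and
\item[(ii)] the number of indices $i$ with $|A_i|<j$ is at most $m^{n+1}j/|K|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(x,y)\in{\mathcal G}$, put $x_i:=\gamma_{xy}(i/m)$ and $A_i:=A(x_{i-1},x_i)$. By Lemmata \ref{lem2.3} and \ref{lem3.2},
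\[
{\mathbb P}\left(|A_i|<j\right)\le m^n j/|K|
\]
for each $i$. The expected number of indices with $|A_i|<j$ is thus at most $m^{n+1}j/|K|$, and so (ii) holds for some pair $(x,y)\in{\mathcal G}$.

Property (i) holds for every pair. Given $a_{i_1},\dots,a_{i_l}$ as in (i), set $a_i:=1$ for the remaining indices. Let $b_0:=1$ and $b_i:=a_1\cdots a_i$. Then
\begin{equation}\label{eq3.2}
d(x,b_my)\le\sum_{i=1}^m d(b_{i-1}x_{i-1},b_ix_i)=\sum_{i=1}^m d(x_{i-1},a_ix_i)<\sum_{i=1}^m d(x_{i-1},x_i)=d(x,y)\ .
\end{equation}
Hence $b_m\neq 1$.
\end{proof}

\subsection{Elementary abelian groups}

\noindent We use Olson's theorem \cite{Olson}: any sequence of $k(p-1)+1$ elements of $({\mathbb Z}/p)^k$ has a nonempty subsequence with sum zero.

\begin{lemma}\label{lem3.4}
Let $p$ be prime and suppose that $({\mathbb Z}/p)^k$ is a covering group. Then $k<8n\log_2 n$. If moreover $k>n$, then $p<2(16n\log_2 n)^n$.
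\end{lemma}

\begin{proof}
We may assume that $k>n$. Put $D:=k(p-1)+1\le kp$, and apply Lemma \ref{lem3.3} with $m=2D$ and $j=1$. By property (i) and Olson's theorem, fewer than $D$ of the sets $A_i$ are nonempty. So more than $D$ are empty, and property (ii) gives $D<(2D)^{n+1}p^{-k}$. Therefore
\begin{equation}\label{eq3.3}
p^{k-n}<2(2k)^n\ .
\end{equation}
Taking logarithms and using $p\ge 2$, we obtain $k<n(3+\log_2k)$.

The function $k/(3+\log_2k)$ is increasing for $k\ge 1$. With $L:=\log_2n\ge 1$, its value at $k=8nL$ is $8nL/(6+L+\log_2L)>n$. Hence $k<8nL$. The bound on $p$ now follows from (\ref{eq3.3}).
\end{proof}

\subsection{Simple groups}

\noindent Here we use a theorem of Gowers \cite[Theorem 3.3]{Gowers}. Suppose that every nontrivial complex representation of a finite group $K$ has dimension at least $D$. If $A,B,C\subset K$ satisfy $|A||B||C|>|K|^3/D$, then $ab=c$ for some $a\in A$, $b\in B$ and $c\in C$.

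\begin{lemma}\label{lem3.5}
Every nontrivial covering group $K$ has a nontrivial complex representation of dimension at most $3^{3n+6}$. Consequently, a nonabelian simple covering group has order at most some $J=J(n)$.
\end{lemma}

\begin{proof}
If $|K|<3^{n+2}$, take the regular representation. Otherwise, apply Lemma \ref{lem3.3} with $m=3$ and $j=\lceil 3^{-n-2}|K|\rceil$. Then $3^{n+1}j/|K|\le 2/3$, so all three sets have at least $3^{-n-2}|K|$ elements. By property (i), the equation $ab=c$ has no solution with $a\in A_1$, $b\in A_2$ and $c\in A_3^{-1}$. If $D$ is the least dimension of a nontrivial representation, Gowers' theorem gives $3^{-3n-6}\le 1/D$.

When $K$ is simple, this representation is faithful. By Jordan's theorem, a finite subgroup of $\mathrm{GL}_D({\mathbb C})$ has an abelian normal subgroup of index bounded in terms of $D$. In a nonabelian simple group that subgroup is trivial.
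\end{proof}

We can now assemble the proofs of the main results.

\begin{proof}[Proof of Theorems \ref{thm1.2} and \ref{thm1.3}]
By (\ref{eq2.2}) it suffices to treat Theorem \ref{thm1.3}. Write $\Gamma:=\pi_1(M)$ and $\kappa:=8n\log_2n$. Let $\Gamma_0$ be as in Lemma \ref{lem2.4}, and let $G$ be the covering group $\Gamma/\Gamma_0$.

To prove (i), let $H$ be a subgroup of $\Gamma$, and let ${\bar H}$ be its image in $G$. If $P$ is a Sylow subgroup of ${\bar H}$, its Frattini quotient is an elementary abelian covering group. By Lemma \ref{lem3.4} and the Burnside basis theorem, $P$ is generated by fewer than $\kappa$ elements. Guralnick \cite{Guralnick} and Lucchini \cite{Lucchini} proved that a finite group is generated by $k+1$ elements if each of its Sylow subgroups is generated by $k$ elements. So ${\bar H}$ is generated by fewer than $\kappa+1$ elements. Since $H\cap\Gamma_0$ is generated by at most $n$ elements, $H$ is generated by fewer than $\kappa+n+1\le 10n\log_2n$.

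To prove (ii), let $R$ be the largest solvable normal subgroup of $G$. The group $G/R$ has no nontrivial abelian normal subgroup. Its socle is therefore a product $S=S_1\times\dots\times S_q$ of nonabelian simple groups, and $G/R$ acts faithfully on $S$ by conjugation. By Lemma \ref{lem3.5}, $|S_i|\le J$ for each $i$.

If a prime $p$ divides the orders of $k$ of the factors, then $S$ contains $({\mathbb Z}/p)^k$, so $k<\kappa$ by Lemma \ref{lem3.4}. Only primes $p\le J$ occur, so $q\le\kappa J$. Thus
\[
[G:R]\le|S|!\le\left(J^{\lceil\kappa\rceil J}\right)!=:C(n)\ .
\]
The preimage of $R$ in $\Gamma$ is normal and has the same index. It is solvable because $\Gamma_0$ is nilpotent.

Statement (iii) is Lemma \ref{lem3.4} applied to $H_1(M;{\mathbb F}_p)$, which is a finite quotient of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.4}]
The group $({\mathbb Z}/2)^k$ violates (iii) when $k\ge 8n\log_2n$. A nonabelian simple group of order greater than $C(n)$ violates (ii).
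\end{proof}

\section{Sharpness}

\noindent We now show that neither the sign of the curvature nor the range of $N$ can be relaxed. As in \cite{AX}, the necks are built from Green's functions on a warped product model. Let $n\ge 3$ and put $\beta:=(n-1)/(n-2)$.

We will need two formulas. First, if $g=U^{2\beta}g_0$ and $f=(n-1)\log U$, the conformal transformation laws for the Ricci tensor and the Hessian give
\begin{equation}\label{eq4.1}
\ric_f^1=\ric_{g_0}-\beta\,\frac{\Delta_{g_0}U}{U}\,g_0+\beta\,\frac{|dU|_{g_0}^2\,g_0-dU\otimes dU}{U^2}\ .
\end{equation}
The last term is nonnegative. Second, if $g=dt^2+\rho(t)^2g_{S^{n-1}}$ and $f=(n-1)\log U(t)$, then $\ric_f^1$ has radial and tangential eigenvalues
\begin{equation}\label{eq4.2}
\lambda_{\rm rad}=(n-1)\left(\frac{U''}{U}-\frac{\rho''}{\rho}\right)\ ,\qquad
\lambda_{\rm tan}=(n-2)\frac{1-\rho'^2}{\rho^2}-\frac{\rho''}{\rho}+(n-1)\frac{U'\rho'}{U\rho}\ .
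\end{equation}
In particular, if $\rho$ is concave and $U/\rho$ is constant, then
\begin{equation}\label{eq4.3}
\lambda_{\rm rad}=0\ ,\qquad\lambda_{\rm tan}\ge(n-2)/\rho^2\ .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1.5}]
Let $k$ be the number of summands. In the round sphere $(S^n,g_0)$, choose $2k$ disjoint balls of the same radius $\delta$ and remove their centers. Let $r$ be the distance to the center in each ball, and set
\[
U:=1+\eta\,\chi(r)\int_r^\delta\sin^{1-n}\sigma\,d\sigma\ .
\]
Here $\chi\ge 0$ is a cutoff function equal to $1$ for $r\le\delta/2$ and to $0$ near $r=\delta$. Set $U:=1$ outside the balls. Then $U$ is harmonic where $r\le\delta/2$, and $\Delta_{g_0}U=O(\eta)$ elsewhere. We fix $\eta>0$ so small that (\ref{eq4.1}) gives $\ric_f^1\ge 0$ for $g=U^{2\beta}g_0$ and $f=(n-1)\log U$.

Where $r\le\delta/2$, write $g=dt^2+\rho^2g_{S^{n-1}}$, with $dt=-U^\beta dr$, with $t=0$ at $r=\delta/2$, and with $\rho=U^\beta\sin r$. As $r\to 0$ we have $U\sim br^{2-n}$, where $b=\eta/(n-2)$. Hence $t\sim b^\beta r^{2-n}/(n-2)\to\infty$, and
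\[
\rho\sim(n-2)t\ ,\qquad U\sim at\ ,\qquad a:=(n-2)b^{1-\beta}\ .
\]
The derivatives with respect to $t$ are
\[
U'=\eta\,(U/\rho)^{n-1}\ ,\qquad\rho'=\beta\rho\,U'/U-\cos r\ .
\]
It follows that $U'\to a$ and $\rho'\to n-2$. Differentiating once more gives $tU''\to 0$ and $t\rho''\to 0$. Therefore, as $T\to\infty$,
\begin{equation}\label{eq4.4}
T^{-1}\rho(Tt)\to(n-2)t\quad\text{and}\quad T^{-1}U(Tt)\to at\quad\text{in }C^2([1,2])\ .
\end{equation}

For large $T$, we modify all $2k$ ends in the same way. On $[T,2T]$, we use a fixed cutoff function of $t/T$ to interpolate from $(\rho,U)$ to $((n-2)t,at)$. By (\ref{eq4.2})--(\ref{eq4.4}), there is a constant $c>0$ independent of $T$ such that on this interval
\begin{equation}\label{eq4.5}
\lambda_{\rm rad}=o(T^{-2})\ ,\qquad\lambda_{\rm tan}\ge cT^{-2}\ ,\qquad f'^2\ge cT^{-2}\ .
\end{equation}
On $[2T,3T]$, we continue $\rho$ as a smooth nondecreasing concave function which is constant near $3T$, and we keep $U/\rho$ constant. By (\ref{eq4.3}), $\ric_f^1\ge 0$ there.

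Now cut the ends at $t=3T$ and glue the boundary spheres isometrically in pairs, so that the result is orientable. This gives a smooth pair $(g,f)$ on the connected sum of $k$ copies of $S^1\times S^{n-1}$. Its diameter is $O(T)$, and $\ric_f^1\ge-o(T^{-2})g$ everywhere. This proves (a).

If $1<N<n$, then
\[
\ric_f^N=\ric_f^1+\left(\frac{1}{n-N}-\frac{1}{n-1}\right)df\otimes df\ ,
\]
and the coefficient in parentheses is positive. By (\ref{eq4.5}), the added term outweighs $\lambda_{\rm rad}$ on $[T,2T]$ once $T$ is large. This proves (b).
\end{proof}

\section{Final remarks}

\noindent We close with three questions that our arguments leave open.

The first is whether the solvable subgroup in Theorems \ref{thm1.2} and \ref{thm1.3} can be taken to be nilpotent. The test case is a faithful semidirect product ${\mathbb Z}/p\rtimes{\mathbb Z}/q$ with $q$ large. Such a group is excluded by \cite{KW} when $\ric\ge 0$, but it satisfies the conclusions of Lemmata \ref{lem3.4} and \ref{lem3.5}. By Theorem \ref{thm1.5}(a), an argument which excludes it at $N=1$ would have to use the exact sign of the curvature.

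The second concerns the number of generators. The torus shows that $n$ generators may be needed, so our bound is optimal up to a factor of order $\log n$. We do not know whether the logarithm can be removed when $N=1$.

Finally, the Killing field enters through the measure $\mu$ and the distance $d$, which make the symmetry in Lemma \ref{lem3.2} available. One may ask whether the same bounds hold for every null geodesically complete spacetime that has a compact Cauchy surface and obeys the null energy condition. This would be a singularity theorem whose only initial condition is the isomorphism type of the fundamental group, which could be finite.

\end{document}
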